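\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Landau limit for a tagged particle in dimension three]{Convergence to the linear Landau equation for a tagged particle in a dense ideal gas in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tagged particle interacts, through a smooth potential of strength $1/N$, with an ideal gas of density $N$. Bodineau and Le Bris proved that in dimension $d\geq4$ and at equilibrium, its velocity converges on the time scale $N$ to the linear Landau diffusion. We settle the case $d=3$, which they left open. The gas need not be Maxwellian, the trajectories converge in Wasserstein distance at rate $N^{-1/13+}$, and the estimate lasts up to time $N^{1+c}$ for some $c>0$. At equilibrium, the position converges to a Brownian motion on these longer time scales.
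\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{The particle system}
A tagged particle with position $X_t\in\R^3$ and velocity $V_t\in\R^3$ moves through a gas of particles $(x_i(t),v_i(t))_{i\geq1}$ of the same mass. It interacts with each of them through the potential $\Phi/N$, and the gas particles do not interact with one another. With $K=-\nabla\Phi$, Newton's equations read
\begin{align}\label{newton}
\dot X=V,\quad \dot V=\frac1N\sum_iK(X-x_i),\qquad \dot x_i=v_i,\quad \dot v_i=-\frac1NK(X-x_i).
\end{align}
We take $X_0=0$ and $V_0=v_0$. The points $(x_i(0),v_i(0))$ are the atoms of a Poisson measure on $\R^3\times\R^3$ with intensity $N\,dx\,g(w)dw$. Nothing else is random. Our assumptions are
\begin{align}
&\Phi\in C^3(\R^3),\quad \Phi\not\equiv0,\quad \Phi(x)=0\ \text{ for }|x|\geq1,\tag{\bf A1}\label{A1}\\
&g\text{ is a $C^1$ probability density and } g(w)+|\nabla g(w)|\leq Ce^{-|w|/C}.\tag{\bf A2}\label{A2}
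\end{align}
Any finite range reduces to $1$ by a change of units. Only finitely many free trajectories meet a bounded set in a bounded time, so (\ref{newton}) has a unique solution for as long as $X$ remains bounded.

At each instant about $N$ particles act on the tagged one, and a typical encounter changes its velocity by about $1/N$. All collisions are therefore grazing, and they produce a change of order one after a time of order $N$.

\subsection{The linear Landau equation}
For $u\neq0$ we set
\begin{align}\label{defa}
a(u)=\int_0^\infty\!\!\int_{\R^3}K(y)K(y-ru)^*\,dy\,dr,\qquad D=a*g,\qquad b=2\dv D .
\end{align}
The matrix $a(u)$ is symmetric, nonnegative and homogeneous of degree $-1$, and $a(u)u=0$. When $\Phi$ is radial, it is a multiple of the Landau matrix of the Coulomb potential, $|u|^{-3}(|u|^2I_3-uu^*)$. The linear Landau equation with background $g$ is
\begin{align*}
\partial_\tau f_\tau(v)=\dv_v\int_{\R^3}a(v-w)\big[g(w)\nabla f_\tau(v)-f_\tau(v)\nabla g(w)\big]dw .
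\end{align*}
It is the forward equation of the diffusion
\begin{align}\label{sde}
d\cV_\tau=b(\cV_\tau)d\tau+S(\cV_\tau)dB_\tau,\qquad \cV_0=v_0,\qquad S=(2D)^{1/2}.
\end{align}
Since $|\nabla a(u)|\leq C|u|^{-2}$, the functions $D$, $\nabla D$ and $\nabla^2D=\nabla a*\nabla g$ are bounded and continuous. Thus $b$ and $S$ are bounded and Lipschitz (see \cite[Theorem 5.2.3]{SV} for $S$), and (\ref{sde}) is well posed.

\subsection{Notation}
We fix a small $\delta>0$ and set
\begin{align*}
L=N^{1/13},\quad H=L^5,\quad \lambda=N^\delta,\quad T=\lambda^{1/2},\quad t_*=NT,\quad \ell(\sigma)=\sigma^{3/2}N^{-1/2}.
\end{align*}
The length $\ell(\sigma)$ is the typical distance between the tagged particle and its tangent line after a time $\sigma$. Note that $\ell(N^{1/3})=1$ and $\ell(H)=L$.

The letter $C$ stands for constants which depend only on $\Phi$ and $g$. We write $A\lesssim A'$ when $A\leq C\lambda^CA'$. In the proofs, $\delta$ is taken small enough and then $N$ large enough.

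An event holds \textit{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-k})$ for every $k$, uniformly in $v_0$ and in the time parameters. All the variables to which we apply this notion have their moments bounded by powers of $N$. Hence a bound which holds w.o.p.\ at each time may be integrated in time, or used inside an expectation, with an error $O(N^{-k})$.

\subsection{The main results}
The first result bounds the Wasserstein distance, for the truncated uniform norm, between the laws of the two trajectories. The supremum below is infinite by convention if the solution to (\ref{newton}) ceases to exist.

\begin{theo}\label{main}
Assume (\ref{A1}-\ref{A2}) and let $\alpha\in(0,1/13)$. There exist $c>0$ and $C_\alpha<\infty$ such that, for all $N\geq1$ and $|v_0|\leq N^c$, the solutions to (\ref{newton}) and (\ref{sde}) can be built on the same probability space with
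\begin{align*}
\E\Big[1\wedge\sup_{0\leq\tau\leq N^c}|V_{N\tau}-\cV_\tau|\Big]\leq C_\alpha N^{-\alpha}.
\end{align*}
\end{theo}

Bodineau and Le Bris \cite{BLB} work in the following setting. The density $g$ is the standard Maxwellian, $\Phi$ is even, and space is the torus $[-N^\eta,N^\eta]^d$ with $\eta\geq2$. The law of $V_0$ has a fixed bounded $C^1$ density with respect to $g$. Given $X_0$, the gas is Poisson with intensity $Ne^{-\Phi(X_0-x)/N}dx\,g(w)dw$.

\begin{coro}\label{corblb}
In this setting with $d=3$, the process $(V_{N\tau})_{\tau\in[0,1]}$ converges in law to the solution to (\ref{sde}) with the same initial law. In other words, \cite[Theorem 1]{BLB} holds in dimension three.
\end{coro}

Since Theorem \ref{main} covers a diverging number of kinetic times, it also gives diffusion in space.

\begin{coro}\label{corbm}
Assume (\ref{A1}), let $g$ be the standard Maxwellian, and let $V_0$ have law $g$ and be independent of the gas. There is $c>0$ such that, if $T_N\to\infty$ and $T_N\leq N^c$, then
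\begin{align*}
\Big(\frac{X_{NT_N\tau}}{N\sqrt{T_N}}\Big)_{\tau\in[0,1]}
\end{align*}
converges in law to a Brownian motion with a positive definite covariance matrix.
\end{coro}

\subsection{Comments and main difficulties}
For fixed scatterers, the linear Landau equation was derived by Kesten and Papanicolaou \cite{KP}, D\"urr, Goldstein and Lebowitz \cite{DGL2}, and Desvillettes and Ricci \cite{DR}. For a heavy particle in an ideal gas, a Langevin limit was obtained by D\"urr, Goldstein and Lebowitz \cite{DGL1} and by Kusuoka and Liang \cite{KL}. Diffusion in space beyond the kinetic time is known in other models, see Komorowski and Ryzhik \cite{KR}, Bodineau, Gallagher and Saint-Raymond \cite{BGS}, and Lutsko and T\'oth \cite{LT}.

The closest work is \cite{BLB}, where (\ref{newton}) is studied as a simplified model for the derivation of the Lenard--Balescu equation (see Duerinckx and Saint-Raymond \cite{DS}). Its main theorem is the convergence in law of Corollary \ref{corblb} for $d\geq4$, and its authors explain why slow gas particles obstruct their proof when $d=3$. We know of no earlier result in dimension three, and of no rate of convergence for the trajectories of this system.

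The obstruction can be seen from orders of magnitude. Particles with relative speed $N^{-1/3}$ stay in range for a time $N^{1/3}$. During this time the tagged particle leaves its tangent line by a distance of order one, so these encounters are not perturbations of straight crossings, and the same particle often comes back. About $N^{1-d/3}$ such particles are in range at each time. If $d\geq4$, their total force is $o(1/N)$. If $d=3$, it is as large as the drift $b/N$, and one has to prove that it cancels.

Our strategy comes from Godinho's work \cite{GOD} on the grazing collisions limit of the Boltzmann equation. There the velocity is written as a Poisson integral, following Tanaka \cite{TAN}, and the coefficients are frozen on short intervals. Each frozen increment is coupled with a Gaussian vector, and the errors are summed by orthogonality. The Gaussian coupling rests on a theorem of Zaitsev \cite{ZAI}, and its use goes back to Fournier \cite{FOU}. The process in \cite{GOD} is Markov, whereas the velocity in (\ref{newton}) is not. Three observations let us carry the method over.

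First, we sort the gas particles by the time of their first contact. The force exerted at time $t$ is then close to a Poisson integral whose integrand depends on the future only through the point $X_t$. A union bound over this point makes martingale inequalities available.

Second, the departure of the tagged particle from its tangent line is close to a frozen Poisson integral, which has independent increments. After this replacement, the contribution of the slow particles has conditional mean exactly zero.

Third, the frozen integral is spread over a region of size $\ell(\sigma)$, so that particles met long ago are rarely met again.

We do not expect the exponent $1/13$ to be optimal. The proof does not cover dimension two, singular potentials, or interactions between gas particles.

\subsection{Plan of the paper}
Section 2 states an estimate which holds up to a stopping time and derives the main results from it. Section 3 represents the dynamics by means of a Poisson measure. In Section 4 we decompose the force and bound its pieces, and Section 5 completes the proof of the estimate of Section 2. The appendix contains the Gaussian coupling, the ellipticity of $D$ and a concentration inequality.

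\section{A general estimate}

From now on $|v_0|\leq\lambda^{1/2}$. Let $\cT_i(t)=\int_0^t\one_{\{|X_r-x_i(r)|\leq1\}}dr$ be the time spent in range by particle $i$, and let
\begin{align*}
m(t)=\sup\Big\{\Big(\frac N{r-s}\Big)^{1/2}|V_r-V_s|:\ 0\leq s<r\leq t,\ r-s\leq N^{2/3}\Big\}.
\end{align*}
These quantities are continuous in $t$. We define
\begin{align}\label{zeta}
\zeta=t_*\wedge\inf\Big\{t\geq0:\ |V_t|\geq\lambda\ \text{ or }\ m(t)\geq\lambda\ \text{ or }\ \max_i\cT_i(t)\geq H\Big\}.
\end{align}
Up to time $\zeta$ we have $|X_t|\leq N^2$. The solution therefore exists on $[0,\zeta]$, and w.o.p.\ it involves at most $N^8$ gas particles.

Let $t_k=kH$ and $h=H/N=L^{-8}$. We put $\bar V_\tau=V_{t_k\wedge\zeta}$ for $\tau\in[kh,(k+1)h)$, and $\bar\zeta=\min\{kh:t_k\geq\zeta\}$.

\begin{theo}\label{general}
Assume (\ref{A1}-\ref{A2}).\\
(i) W.o.p., either $\zeta=t_*$ or $|V_\zeta|=\lambda$.\\
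(ii) On an extension of the probability space, there are a filtration $(\mathcal H_\tau)$ and an $(\mathcal H_\tau)$-Brownian motion $B$ such that $\bar V$ is adapted, $\bar\zeta$ is a stopping time, and
\begin{align*}
U_\tau=v_0+\int_0^\tau b(\bar V_r)dr+\int_0^\tau S(\bar V_r)dB_r
\end{align*}
satisfies $\E[\sup_{\tau\leq\bar\zeta}|U_\tau-\bar V_\tau|]\lesssim1/L$.
\end{theo}

The proof occupies Sections 3 to 5. Applying Gr\"onwall's lemma to (ii) would only reach kinetic times of order $\log N$. We use instead a feedback drift, removed afterwards by Girsanov's theorem, as in the generalized couplings of Kulik and Scheutzow \cite{KS}.

\medskip
\textbf{Proof of Theorem \ref{main}.}
For a large constant $A$, let $Y$ solve
\begin{align*}
dY_\tau=b(Y_\tau)d\tau+S(Y_\tau)dB_\tau+A(U_\tau-Y_\tau)\one_{\{\tau<\rho\}}d\tau,\qquad Y_0=v_0,
\end{align*}
where $\rho=\bar\zeta\wedge\inf\{\tau:|U_\tau-Y_\tau|\geq1\text{ or }|Y_\tau|\geq2\lambda\}$. Before $\rho$, the drift of $|U-Y|^2$ is
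\begin{align*}
2(U-Y)\cdot\big(b(\bar V)-b(Y)\big)+|S(\bar V)-S(Y)|^2-2A|U-Y|^2\leq C|U-\bar V|^2,
\end{align*}
because $b$ and $S$ are Lipschitz and $A$ is large. Since $\rho\leq T+1$, Lenglart's inequality \cite{LEN} with exponent $1/2$ gives
\begin{align}\label{UY}
\E\Big[\sup_{\tau\leq\rho}|U_\tau-Y_\tau|\Big]\leq C\,\E\Big[\Big(\int_0^\rho|U_\tau-\bar V_\tau|^2d\tau\Big)^{1/2}\Big]\lesssim\frac1L.
\end{align}

Set $q=AS(Y)^{-1}(U-Y)\one_{[0,\rho)}$. By Proposition \ref{ellipticity}, $|q|\lesssim|U-Y|$, and in particular $q$ is bounded. Under the probability with density $\mathcal E=\exp(-\int q\cdot dB-\frac12\int|q|^2)$, the process $Y$ solves (\ref{sde}). By Davis' inequality and (\ref{UY}), the total variation distance between the law of $Y$ and that of the solution to (\ref{sde}) is thus at most
\begin{align*}
\E[(1-\mathcal E)_+]\leq\E\Big[1\wedge\Big(\Big|\int q\cdot dB\Big|+\int|q|^2\Big)\Big]\leq C\,\E\Big[\Big(\int|q|^2\Big)^{1/2}\Big]\lesssim\frac1L .
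\end{align*}
So we can build $\cV$ with the law of the solution to (\ref{sde}) and $\Pb(\cV\neq Y)\lesssim1/L$.

As $b$ and $S$ are bounded, $\sup_{[0,T+1]}|\cV|\leq\lambda/2$ w.o.p. Consider the event on which this holds, together with Theorem \ref{general}(i) and
\begin{align*}
\cV=Y,\qquad \sup_{[0,\rho]}|U-Y|<1,\qquad \sup_{[0,\bar\zeta]}|U-\bar V|<1 .
\end{align*}
Its complement has probability $\lesssim1/L$. On this event $\rho=\bar\zeta$ and $|V_\zeta|\leq\lambda/2+2<\lambda$, so that $\zeta=t_*$. Finally $|V_{(N\tau)\wedge\zeta}-\bar V_\tau|\leq\lambda\sqrt h$ by (\ref{zeta}). We obtain
\begin{align*}
\E\Big[1\wedge\sup_{\tau\leq T}|V_{N\tau}-\cV_\tau|\Big]\leq CN^{C\delta-1/13},
\end{align*}
and it remains to choose $\delta$ small and $c=\delta/2$. \hfill$\square$

\medskip
\textbf{Proof of Corollary \ref{corblb}.}
We may condition on $X_0=0$. Since $N\int(e^{-\Phi/2N}-1)^2dx=O(1/N)$, removing the factor $e^{-\Phi/N}$ changes the law of the gas by $O(N^{-1/2})$ in total variation. Next, let the gases on the torus and on $\R^3$ coincide initially in $[-N^\eta,N^\eta]^3$. By the Gaussian tails of $g$, w.o.p.\ no particle or periodic image starting outside this cube comes within distance $N^{3/2}$ of the origin before time $N$. The two tagged trajectories then agree on $[0,N]$ as long as $|X|\leq N^{3/2}-1$. We conclude by applying Theorem \ref{main} conditionally on $V_0$. \hfill$\square$

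\medskip
\textbf{Proof of Corollary \ref{corbm}.}
Take $\alpha=1/14$ and $c\leq\alpha$ in Theorem \ref{main}. It is then enough to prove the statement for $T_N^{-1/2}\int_0^{T_N\tau}\cV_rdr$. From $a(u)u=0$ and $\nabla g=-wg$ we get $\dv D=-Dv$. The generator of $\cV$ is therefore $\phi\mapsto g^{-1}\dv(gD\nabla\phi)$, so $\cV$ is stationary and reversible. It is ergodic since $D>0$. For a unit vector $\xi$,
\begin{align*}
\Big|\int(\xi\cdot v)\phi\,g\Big|^2=\Big|\int\xi\cdot\nabla\phi\,g\Big|^2\leq\int|D^{-1}|\,g\ \int\nabla\phi\cdot D\nabla\phi\,g,
\end{align*}
and $\int|D^{-1}|g<\infty$ by Proposition \ref{ellipticity}. Thus $\xi\cdot v$ has a finite $H_{-1}$ norm. The invariance principle of Kipnis and Varadhan \cite{KV} applies, with limiting variance $2\|\xi\cdot v\|_{-1}^2>0$ in the direction $\xi$. \hfill$\square$

\section{Probabilistic interpretation of the dynamics}

\subsection{The entering particles}
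For negative times we let all the particles move freely, so that $X_s=sv_0$. After time $\zeta$ we redefine $V_s=V_\zeta$ and continue $X$ accordingly.

The \textit{entry time} of a gas particle is the first $s\in\R$ at which it is at distance $1$ from $X_s$. Each particle has at most one entry time, however often it comes back. We record its relative position $n=X_s-x_i(s)\in\mathbb S^2$ and its relative velocity $u=V_s-v_i(s)$. A pair $(n,u)$ is \textit{fresh} at time $s$ if the line $r\mapsto X_s-n+(r-s)(V_s-u)$ is at distance more than $1$ from $X_r$ for all $r<s$. We set
\begin{align*}
E&=\{e=(n,u,z):\ n\in\mathbb S^2,\ u\cdot n<0,\ z>0\},\qquad \nu(de)=|u\cdot n|\,dn\,du\,dz,\\
\hat I_v(e)&=\one_{\{z\leq g(v-u)\}},\qquad I_s(e)=\hat I_{V_s}(e)\,\one_{\{(n,u)\text{ is fresh at time }s\}}\one_{\{s\leq\zeta\}}.
\end{align*}
Whenever a time $t$ is given, we use the shorthand
\begin{align}\label{short}
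\sigma=t-s,\qquad y=n+\sigma u,\qquad \Delta_s=X_t-X_s-\sigma V_s,
\end{align}
and call $\sigma$ the \textit{age}. If a particle entered at time $s$ and were never deflected, its position at time $t$ would be $X_t-(y+\Delta_s)$. By (\ref{zeta}),
\begin{align}\label{Delta}
|\Delta_s|\leq\lambda\ell(\sigma)\ \text{ if }\sigma\leq N^{2/3},\qquad |\Delta_s|\leq2\lambda\sigma\ \text{ for all }\sigma .
\end{align}

\begin{prop}\label{repr}
On an extension of the probability space, there are a filtration $(\cF_t)_{t\in\R}$ and an $(\cF_t)$-Poisson measure $\Pi$ on $\R\times E$ with intensity $Nds\,\nu(de)$ such that the following holds. The time $\zeta$ is a stopping time, and up to $\zeta$ the motions of the tagged particle and of the particles already entered are adapted. The entries $(s,n,u)$ with $s\leq\zeta$ are given by the atoms of $\Pi$ for which $I_s(e)=1$. Moreover, for $t\leq\zeta$,
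\begin{align}\label{cancel}
\int_{-\infty}^t\int_EK(y+\Delta_s)I_s(e)\,\nu(de)\,ds=0 .
\end{align}
\end{prop}

\textbf{Proof.}
Identify $(x,w)$ with the line $r\mapsto x+rw$. Let $\Omega_t$ be the set of lines which come within distance $1$ of $X_r$ at some time $r\leq t\wedge\zeta$. For fixed $w$, the map $(s,n)\mapsto X_s-n-sw$ has Jacobian $|(V_s-w)\cdot n|$, and its critical values form a null set. Hence the parametrization of a line by its entry sends $I_s(e)\,ds\,\nu(de)$, restricted to $s\leq t$, to $\one_{\Omega_t}\,dx\,g(w)dw$. For $t\leq\zeta$ the function $K(X_t-x-tw)$ vanishes outside $\Omega_t$, and $\int K=0$. This gives (\ref{cancel}).

A particle is free until it enters. Thus $\Omega_t$ and the motion up to $t\wedge\zeta$ are determined by the initial points lying in $\Omega_t$, whatever the other points are. The set $\Omega_0$ is deterministic, and $\Omega_t\setminus\Omega_0$ is a stopping set of finite intensity. By the strong Markov property of Poisson measures (see \cite{ROZ}), given the points in $\Omega_t$, the remaining points are Poisson with the original intensity restricted to $\Omega_t^c$.

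It follows that for each set $\Gamma$ of finite intensity, the number of points in $\Gamma\cap\Omega_t$ minus the intensity of $\Gamma\cap\Omega_t$ is a martingale in $t$. Give each entry an independent height $z$, uniform on $[0,g(V_s-u)]$. The resulting point process has compensator $NI_s(e)\,ds\,\nu(de)$. Add to it those atoms of an independent Poisson measure with intensity $Nds\,\nu(de)$ for which $I_s(e)=0$. The sum $\Pi$ has the deterministic compensator $Nds\,\nu(de)$, so it is a Poisson measure for the enlarged filtration. This is the usual Poisson embedding, see \cite{BM}. \hfill$\square$

\medskip
We write $\tilde\Pi=\Pi-Nds\,\nu(de)$. On bounded time intervals, $I\tilde\Pi$ and $\hat I_v\tilde\Pi$ are finite signed measures. All the integrals below are therefore defined pathwise, even when the integrand anticipates.

\subsection{Some preliminary results}
Let $\theta(e)=2|u\cdot n|/|u|^2$ be the duration of a straight crossing, so that $|n+\sigma u|\leq1$ if and only if $0\leq\sigma\leq\theta$. We define
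\begin{align*}
J(e)=\int_0^HK(n+ru)dr,\qquad Q(\sigma,e)=\nabla K(n+\sigma u)\int_0^\sigma(\sigma-r)K(n+ru)dr .
\end{align*}
Then $|J|\leq C(\theta\wedge H)$ and $|Q|\leq C\sigma^2\one_{\{\sigma\leq\theta\}}$.

\begin{lemme}\label{volumes}
For $|v|\leq\lambda$, $\sigma>0$, $\rho\geq1$ and $x\in\R^3$,
\begin{align}
&\int\hat I_v\one_{\{|n+\sigma u+x|\leq\rho\}}d\nu\leq C\min\big(\lambda,\ \rho^3(\rho+|x|)\sigma^{-4}\big),\label{vol}\\
&\int\theta\,\hat I_v\one_{\{|n+\sigma u+x|\leq3\}}d\nu\leq C\sigma^{-3},\qquad
\int\theta^2\hat I_v\one_{\{\theta\geq\sigma\}}d\nu\leq\frac C{(1+\sigma)^2},\label{voltheta}\\
&\Big|\int JJ^*\hat I_v\,d\nu-2D(v)\Big|\leq CH^{-2},\qquad \int_0^\infty\!\!\int Q\,\hat I_v\,d\nu\,d\sigma=\frac12b(v).\label{coeffs}
\end{align}
\end{lemme}

\textbf{Proof.}
The total mass of $\hat I_v\nu$ is at most $C(1+|v|)$. The condition $|n+\sigma u+x|\leq\rho$ confines $u$ to a ball of radius $2\rho/\sigma$, on which $|u|\leq(2\rho+|x|)/\sigma$. Since $g$ is bounded, (\ref{vol}) follows. For (\ref{voltheta}) we use in addition $\theta|u\cdot n|\leq2$ and $\theta\leq2/|u|$. The second integral is then at most $C\int_{|u|\leq2/\sigma}g(v-u)|u|^{-1}du$.

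For fixed $u$, the map $(\sigma,n)\mapsto y=n+\sigma u$, $0<\sigma<\theta$, sends $|u\cdot n|\,d\sigma\,dn$ to the Lebesgue measure on the unit ball. If $H$ is replaced by $\infty$ in $J$, this gives $\int JJ^*|u\cdot n|\,dn=a(u)+a(u)^*=2a(u)$. The replacement only affects $\{\theta>H\}$, and we use (\ref{voltheta}). In the same way
\begin{align*}
\int_0^\infty\!\!\int Q\,|u\cdot n|\,dn\,d\sigma=\int_0^\infty r\int_{\R^3}\nabla K(y+ru)K(y)\,dy\,dr=\dv a(u).
\end{align*}
We then integrate against $g(v-u)du$. \hfill$\square$

\medskip
The next lemma measures the cost of freezing the velocity and of dropping the freshness condition.

\begin{lemme}\label{shadow}
For $s\leq\zeta$ and $v\in\R^3$, we have $\int\theta^2|I_s-\hat I_v|\,d\nu\lesssim|V_s-v|+N^{-1/2}$.
\end{lemme}

\textbf{Proof.}
Since $\theta^2|u\cdot n|\leq4/|u|$, (\ref{A2}) gives $\int\theta^2|\hat I_{V_s}-\hat I_v|d\nu\leq C|V_s-v|$. If $(n,u)$ is not fresh, there is $r>0$ such that
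\begin{align*}
|n-ru+r\gamma(r)|\leq1,\qquad\text{where }\ \gamma(r)=V_s-\frac{X_s-X_{s-r}}r .
\end{align*}

Suppose first that $r\leq N^{1/2}$. Then $|\gamma(r)|\leq\eta:=\lambda N^{-1/4}$, and taking the scalar product with $n$ shows that $|u\cdot n|\leq\eta$. These pairs contribute at most
\begin{align*}
C\iint\one_{\{|u\cdot n|\leq\eta\}}\frac{|u\cdot n|^3}{|u|^4}\,dn\,du\leq C\eta^2 .
\end{align*}

If $r>N^{1/2}$, then $|u-\gamma(r)|\leq2/r$. As $|\gamma'(r)|\leq2\lambda/r$, the curve $\gamma$ has length at most $2\lambda$ on each dyadic interval. Summing over these intervals, we find that $u$ lies in a set of volume at most $C\lambda/N$. The integral of $1/|u|$ over such a set is at most $C(\lambda/N)^{2/3}$. \hfill$\square$

\medskip
Fix $t\in[0,t_*]$. We call \textit{deviation} a process of the form $\xi-A_s$, where $A$ is predictable and $\xi$ is an arbitrary random vector with $|\xi|\leq N^3$ w.o.p. The process $\Delta$ is a deviation, with $\xi=X_t$. Lemma \ref{conc} is uniform in $\xi$, so it applies to Lipschitz functions of one or two deviations as if they were predictable. We will mostly use it in the following form.

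\begin{lemme}\label{anticip}
Let $\Delta^1,\Delta^2$ be deviations, $\mathcal J\subset[t-H,t]$ a deterministic interval and $\eta\in[1/N,1]$. Let $\psi(y,x_1,x_2)$ be Lipschitz in $(x_1,x_2)$ uniformly in $y$, and equal to zero unless one of $y$, $y+x_1$, $y+x_2$ is in the unit ball. W.o.p., if
\begin{align*}
|\Delta^1_s|+|\Delta^2_s|\lesssim\ell(\sigma)\quad\text{and}\quad\sup_y|\psi(y,\Delta_s^1,\Delta_s^2)|\lesssim\eta\,(\ell(\sigma)\wedge1)\quad\text{for all }s\in\mathcal J,
\end{align*}
then $\big|\int_{\mathcal J}\int_E\psi(y,\Delta^1_s,\Delta^2_s)I\,d\tilde\Pi\big|\lesssim\eta$.
\end{lemme}

\textbf{Proof.}
The integrand is $\lesssim\eta$. By (\ref{vol}), the integral of its square against $Nds\,\nu(de)$ is
\begin{align*}
\lesssim\eta^2N\int_0^H(\ell(\sigma)\wedge1)^2\min\big(1,(1+\ell(\sigma))\sigma^{-4}\big)d\sigma .
\end{align*}
The ranges $[0,1]$, $[1,N^{1/3}]$ and $[N^{1/3},H]$ contribute at most $C\eta^2$, $C\eta^2\log N$ and $C\eta^2$. We conclude by Lemma \ref{conc}. \hfill$\square$

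\medskip
To count particles with Lemma \ref{conc}, we fix a Lipschitz function $\varphi$ such that $\one_{\{|x|\leq2\}}\leq\varphi(x)\leq\one_{\{|x|\leq3\}}$.

\section{Decomposition of the force}

\subsection{Definition of the processes}
At time $t\geq0$, a particle which has entered is \textit{young} if its age is less than $H$, and \textit{old} otherwise. The main part of the force, its time integral and the associated martingale are
\begin{align*}
F(t)=\frac1N\int_{t-H}^t\int_EK(y)I\,d\tilde\Pi,\qquad W_t=\int_0^tF(r)dr,\qquad M_t=\frac1N\int_0^t\int_EJ\,I\,d\tilde\Pi .
\end{align*}
For $t\leq\zeta$, a young particle $i$ with entry $(s,n,u)$ satisfies $X_t-x_i(t)=y+\Delta_s+d_i$, where
\begin{align}\label{defl}
d_i=\frac1N\int_{s\vee0}^t(t-r)K(X_r-x_i(r))dr,\qquad |d_i|\leq\frac{C\sigma^2}N\leq CL^{-3}.
\end{align}
Using (\ref{cancel}), we obtain for $0\leq t\leq\zeta$ the exact identity
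\begin{align}\label{decomp}
V_t=v_0+W_t+\frac1N\int_0^tR(r)dr,\qquad R=R_1+R_2+R_3,
\end{align}
with
\begin{align*}
R_1(t)&=\int_{t-H}^t\int_E\big[K(y+\Delta_s)-K(y)\big]I\,d\tilde\Pi,\\
R_2(t)&=\sum_{i\text{ young}}\big[K(y+\Delta_s+d_i)-K(y+\Delta_s)\big],\\
R_3(t)&=\sum_{i\text{ old}}K(X_t-x_i(t))-N\int_{-\infty}^{t-H}\int_EK(y+\Delta_s)I\,d\nu\,ds .
\end{align*}
The term $R_1$ comes from the bending of the tagged trajectory, $R_2$ from the deflection of the gas particles, and $R_3$ from the distant past.

To handle $R_3$, let $\mu_t$ be the sum of two measures on $\R^3$. The first has a unit mass at $x_i(t-H)+Hv_i(t-H)$ for each old particle. The second is the image of $NI_s(e)\one_{\{s\leq t-H\}}ds\,\nu(de)$ under $(s,e)\mapsto X_s+\sigma V_s-y$. We set $\mu_t=0$ if $t-H>\zeta$. The measure $\mu_t$ is $\cF_{t-H}$-measurable. Since a gas particle leaves its tangent line by at most $CH^2/N\leq1$ in a time $H$,
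\begin{align}\label{R3mu}
|R_3(t)|\leq C\mu_t\big(B(X_t,2)\big).
\end{align}

\subsection{A priori bounds}
We begin with the main part of the force.

\begin{lemme}\label{linear}
W.o.p., for all $0\leq s\leq t\leq t_*$,
\begin{align*}
|W_t-W_s|\leq\lambda^{3/4}\Big(\frac{t-s}N\Big)^{1/2}\qquad\text{and}\qquad|W_t-M_t|\lesssim N^{-1/2}.
\end{align*}
\end{lemme}

\textbf{Proof.}
By Fubini's theorem, $W_t=M_t+\chi_0-\chi_t$, where
\begin{align*}
\chi_t=\frac1N\int_{t-H}^t\int_E\Big(\int_\sigma^HK(n+ru)dr\Big)I\,d\tilde\Pi .
\end{align*}
The inner integral is bounded by $C(\theta\wedge H)\one_{\{\theta\geq\sigma\}}$. The integrands of $F(t)$, $\chi_t$ and $M_t-M_s$ are at most $CH/N\leq N^{-1/2}$. By (\ref{vol}) and (\ref{voltheta}), the integrals of their squares against $Nds\,\nu(de)$ are at most $C\lambda/N$, $C/N$ and $C(t-s)/N$.

Lemma \ref{conc} then gives both bounds at all integer times, with $C\log^2N$ in place of $\lambda^{3/4}$. It also shows that on every interval $[j,j+1]$, the oscillation of $M$ and the $L^2$ norm of $F$ are at most $C(\lambda/N)^{1/2}\log^2N$. The bounds at arbitrary times follow, using the Cauchy--Schwarz inequality for the increments of $W$ inside such an interval. \hfill$\square$

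\begin{lemme}\label{remainder}
For each $t\in[0,t_*]$, w.o.p.\ on $\{t\leq\zeta\}$,
\begin{align*}
|R_1(t)|+|R_2(t)|\lesssim1\qquad\text{and}\qquad\mu_t\big(B(X_t,3\lambda L)\big)\lesssim L^2,
\end{align*}
and the particles of age at least $L^2$ contribute $\lesssim L^{-2}$ to $R_2(t)$. Consequently, w.o.p., for all $0\leq s\leq t\leq\zeta$,
\begin{align}\label{intR}
\int_s^t|R(r)|dr\lesssim L^2\big((t-s)+(t-s)^{1/2}\big).
\end{align}
\end{lemme}

\textbf{Proof.}
The bound on $R_1$ is Lemma \ref{anticip} with $\eta=1$, in view of (\ref{Delta}).

By (\ref{defl}), $|R_2(t)|\leq C\int_{t-H}^t\int_EN^{-1}\sigma^2\varphi(y+\Delta_s)I\,d\Pi$. The integrand is at most $L^{-3}$. By (\ref{vol}), its integral against $Nds\,\nu(de)$ is
\begin{align*}
\lesssim\int_0^H\sigma^2\min\big(1,(1+\ell(\sigma))\sigma^{-4}\big)d\sigma\leq C,
\end{align*}
and the range $\sigma\geq L^2$ gives $\lesssim L^{-2}+(H/N)^{1/2}\lesssim L^{-2}$. Both claims on $R_2$ follow from Lemma \ref{conc}.

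We turn to $\mu_t$. Up to time $\zeta$, no gas velocity has changed by more than $CH/N$, and there is no change before the entry time or before time $0$. Hence every entry $(s,e)$ counted in $\mu_t(B(X_t,3\lambda L))$ satisfies
\begin{align*}
|y+\Delta_s|\leq\rho_\sigma:=4\lambda L+C\frac HN(\sigma\wedge t_*).
\end{align*}
Let $\omega(\sigma)=(\sigma/N)^{1/2}$ for $\sigma\leq N^{2/3}$ and $\omega(\sigma)=1$ otherwise. For $\sigma\geq H$ we have $\rho_\sigma+|\Delta_s|\lesssim\sigma\omega(\sigma)$. By (\ref{vol}),
\begin{align*}
N\int_{-\infty}^{t-H}\int_E\varphi\Big(\frac{y+\Delta_s}{\rho_\sigma}\Big)I\,d\nu\,ds
&\lesssim N\int_H^\infty\frac{\rho_\sigma^3\,\omega(\sigma)}{\sigma^3}d\sigma\\
&\lesssim\frac{L^3}{\ell(H)}+\frac{L^3}{N^{1/3}}+\frac{H^3t_*}{N^2}\lesssim L^2 .
\end{align*}
This bounds the second part of $\mu_t$, and Lemma \ref{conc} gives the same bound for the first part. The support condition of that lemma holds because, for all values of the parameter $\xi$ which replaces $X_t$, the integrand only charges lines located in $B(0,3N^3)$ at time $t$.

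With (\ref{R3mu}) we get $|R(t)|\lesssim L^2$ w.o.p.\ on $\{t\leq\zeta\}$. Thus w.o.p.\ the $L^2$ norm of $R\one_{[0,\zeta]}$ on each interval $[j,j+1]$ is $\lesssim L^2$, which implies (\ref{intR}). \hfill$\square$

\medskip
We now freeze the velocity. Let $0\leq t'<t\leq t_*$ with $1\leq t-t'\leq L^7$. For $s\in[t',t]$, set
\begin{align}\label{defG}
\hat M_s=\frac1N\int_{(t',s]}\int_EJ\,\hat I_{V_{t'}}\,d\tilde\Pi,\qquad G_s=\int_{(s,t]}(t-r)\,d\hat M_r .
\end{align}
Given $\cF_{t'}$, the process $\hat M$ has independent increments.

\begin{lemme}\label{frozen}
(i) W.o.p., $|G_s|\lesssim\ell(\sigma)$ for all $s\in[t',t-1]$.\\
(ii) W.o.p.\ on $\{t\leq\zeta\}$, we have $|\Delta_s-G_s|\lesssim\ell(\sigma)/L$ for all $s\in[t',t]$ with $\sigma\geq L^2$. If $t-t'\leq H$, we also have $|\Delta_s-G_s|\lesssim1/L$ for all $s\in[t',t]$.\\
(iii) For $s\in[(t'+t)/2,t]$, $\rho\geq1$ and any $\cF_{t'}$-measurable vector $x$,
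\begin{align*}
\Pb\big(|x+G_{t'}-G_s|\leq\rho\,\big|\,\cF_{t'}\big)\lesssim\big(\rho/\ell(t-t')\big)^3 .
\end{align*}
\end{lemme}

\textbf{Proof.}
We have $G_s=\int_s^t(\hat M_r-\hat M_s)dr$ and $\Delta_s=\int_s^t(V_r-V_s)dr$. As in Lemma \ref{linear}, we apply Lemma \ref{conc} between the points of a grid of unit mesh. This gives $|\hat M_r-\hat M_s|\lesssim((1+r-s)/N)^{1/2}$ for all $s\leq r$, whence (i).

On $\{t\leq\zeta\}$, Lemma \ref{shadow} shows that $\int|J|^2|I_r-\hat I_{V_{t'}}|d\nu\lesssim((t-t')/N)^{1/2}$ for $r\in[t',t]$. The same argument then bounds the increments of $M-\hat M$ inside $[s,t]$ by
\begin{align*}
\lesssim N^{-1/2}+\Big(\frac\sigma N\Big)^{1/2}\Big(\frac{t-t'}N\Big)^{1/4}.
\end{align*}
Together with (\ref{decomp}), Lemma \ref{linear} and (\ref{intR}), this yields
\begin{align*}
|\Delta_s-G_s|\lesssim\frac\sigma{N^{1/2}}+\frac{L^2\sigma^2}N+\ell(\sigma)\Big(\frac{t-t'}N\Big)^{1/4}.
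\end{align*}
Recall that $N=L^{13}$. For $L^2\leq\sigma\leq t-t'\leq L^7$, the three terms divided by $\ell(\sigma)$ are at most $L^{-1}$, $L^{-1}$ and $L^{-3/2}$. For $t-t'\leq H$, the three terms themselves are at most $L^{-3/2}$, $L^{-1}$ and $L^{-1}$. This proves (ii).

Given $\cF_{t'}$, the vector $G_{t'}-G_s$ is a compensated Poisson integral whose jumps are at most $CL^7H/N\leq1$. By (\ref{coeffs}) and Proposition \ref{ellipticity}, its covariance matrix is at least $\ell(t-t')^2I_3/(C\lambda^C)$. Since $1-\cos r\geq r^2/3$ on $[-1,1]$, its characteristic function $\phi$ satisfies
\begin{align*}
|\phi(p)|\leq\exp\big(-\ell(t-t')^2|p|^2/(C\lambda^C)\big)\qquad\text{for }|p|\leq1 .
\end{align*}
By Esseen's inequality \cite{ESS}, the probability of any ball of radius $\rho$ is at most $C\rho^3\int_{|p|\leq1/\rho}|\phi(p)|dp$. This proves (iii). \hfill$\square$

\section{Proof of the general estimate}

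\subsection{The stopping time}
The two lemmas below show that w.o.p.\ neither of the last two conditions in (\ref{zeta}) is reached. They therefore prove Theorem \ref{general}(i).

\begin{lemme}
W.o.p., $m(\zeta)<\lambda$.
\end{lemme}

\textbf{Proof.}
By (\ref{decomp}), Lemma \ref{linear} and (\ref{intR}), we have $m(\zeta)\leq\lambda^{3/4}+C\lambda^CL^2N^{-1/6}$. Since $L^2N^{-1/6}=N^{-1/78}$, this is less than $\lambda$ when $\delta$ is small. \hfill$\square$

\begin{lemme}
W.o.p., $\max_i\cT_i(\zeta)<H$.
\end{lemme}

\textbf{Proof.}
Number the particles in the order in which they are first in range at a nonnegative time, breaking ties by entry times. At most $N^8$ of them matter, so it is enough to treat a fixed $i$.

Let $\mathcal A(t)$ be the event that $t\leq\zeta$ and that particle $i$ is in range at time $t$. Once the particle has been numbered, the relative position at time $t$ predicted at time $s$,
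\begin{align*}
P_s=X_s-x_i(s)+(t-s)(V_s-v_i(s)),
\end{align*}
is $\cF_s$-measurable. For $t'\leq s\leq t\leq\zeta$ we have
\begin{align}\label{pred}
\big|P_s-P_{t'}-(\Delta_{t'}-\Delta_s)\big|\leq C(t-t')^2/N .
\end{align}
On $\mathcal A(t)$ we have $|P_t|\leq1$. By (\ref{pred}) and (\ref{Delta}), it follows that $|P_s|\lesssim1+\ell(t-s)$ for $t-s\leq L^7$.

Suppose that $\mathcal A(t-r)$ and $\mathcal A(t)$ both hold. If $1\leq r<H$, take $t'=t-r$. By Lemma \ref{frozen}(ii) and (\ref{pred}), w.o.p.\ $|P_{t'}+G_{t'}|\leq2$. By Lemma \ref{frozen}(iii), this last event has conditional probability $\lesssim\ell(r)^{-3}$ given $\cF_{t'}$.

If $r\geq H$, consider those of the three intervals
\begin{align*}
(t',s]=(t-L^7,t-L^6],\quad(t-L^6,t-L^5],\quad(t-L^5,t]
\end{align*}
which are contained in $(t-r,t]$. For each of them, with $G$ frozen at its left endpoint, the same facts give w.o.p.
\begin{align*}
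|P_{t'}+G_{t'}-G_s|\lesssim1+\ell(t-s)+\frac{\ell(t-t')}L+\frac{(t-t')^2}N\lesssim\frac{\ell(t-t')}L .
\end{align*}
This event belongs to $\cF_s$, and its conditional probability given $\cF_{t'}$ is $\lesssim L^{-3}$.

Now fix $k$ and times $0\leq r_1<\dots<r_k\leq t_*$. The intervals attached in this way to $r_2,\dots,r_k$ are disjoint. Conditioning successively, we get
\begin{align*}
\Pb\big(\mathcal A(r_1)\cap\dots\cap\mathcal A(r_k)\big)\leq\prod_{j=2}^kp(r_j-r_{j-1})+O(N^{-3k}).
\end{align*}
Here $p(r)\lesssim1\wedge\ell(r)^{-3}$ on $[0,L^5)$, and $p(r)\lesssim L^{-3}$, $L^{-6}$, $L^{-9}$ on $[L^5,L^6)$, $[L^6,L^7)$, $[L^7,t_*]$ respectively. Hence
\begin{align*}
\int_0^{t_*}p(r)dr\lesssim L^{13/3}+L^3+L+L^4,
\end{align*}
so that this integral is at most $HL^{-1/2}$ when $\delta$ is small. Integrating over $r_1,\dots,r_k$, we find $\E[\cT_i(\zeta)^k]\leq k!\,t_*(HL^{-1/2})^{k-1}+O(1)$. Since $k$ is arbitrary, Markov's inequality ends the proof. \hfill$\square$

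\subsection{The drift}
The next lemma contains the cancellation of the force exerted by the slow particles.

\begin{lemme}\label{drift}
We have
\begin{align*}
\E\Big[\sup_{t\leq\zeta}\Big|\frac1N\int_0^t\big(R(r)-b(V_r)\big)dr\Big|\Big]\lesssim\frac1L .
\end{align*}
\end{lemme}

\textbf{Proof.}
By (\ref{intR}), the interval $[0,H]$ contributes $\lesssim L^2H/N=L^{-6}$. In Steps 1 to 4 we fix $t\in[H,t_*]$, and $G$ is given by (\ref{defG}) with $t'=t-H$.

\smallskip
\underline{Step 1}: we show that $\E[\one_{\{t\leq\zeta\}}|R_3(t)|]\lesssim1/L$.

Let $\bar x=X_{t'}+HV_{t'}$, and let $\mu'$ be the restriction of $\mu_t$ to $B(\bar x,2\lambda L)$. Both are $\cF_{t'}$-measurable, and $|X_t-\bar x|\leq\lambda L$ by (\ref{Delta}). By Lemmas \ref{remainder} and \ref{frozen}(ii), w.o.p.\ on $\{t\leq\zeta\}$ we have $\mu'(\R^3)\leq C\lambda^CL^2$ and $|X_t-\bar x-G_{t'}|\leq1$. In that case (\ref{R3mu}) gives
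\begin{align*}
|R_3(t)|\leq C\,\one_{\{\mu'(\R^3)\leq C\lambda^CL^2\}}\int\one_{\{|\bar x-x+G_{t'}|\leq3\}}\mu'(dx).
\end{align*}
By Lemma \ref{frozen}(iii), the right-hand side has expectation $\lesssim L^2\ell(H)^{-3}=1/L$.

\smallskip
\underline{Step 2}: we set $\beta(t)=\int_{t-L^2}^t\int_EQ(\sigma,e)I_s(e)\,\nu(de)\,ds$ and show that, w.o.p.\ on $\{t\leq\zeta\}$,
\begin{align}\label{step2}
|R_2(t)-\beta(t)|+\Big|\beta(t)-\frac12b(V_t)\Big|\lesssim L^{-2}.
\end{align}

By Lemma \ref{remainder}, we may discard from $R_2$ the ages $\sigma\geq L^2$. For the other particles and for $r\in[s,t]$, the vector $X_r-x_i(r)$ differs from $n+(r-s)u$ by $\lesssim\ell(L^2)\leq L^{-3}$. Since $K\in C^2$, (\ref{defl}) gives
\begin{align*}
\Big|K(y+\Delta_s+d_i)-K(y+\Delta_s)-\frac{Q(\sigma,e)}N\Big|\lesssim L^{-3}\,\frac{\sigma^2}N\,\varphi(y+\Delta_s).
\end{align*}
As in the proof of Lemma \ref{remainder}, these errors add up to $\lesssim L^{-3}$. Next, the integrand $QI/N$ is at most $CL^4/N$, and the integral of its square against $Nds\,\nu(de)$ is $\lesssim L^2/N$ by (\ref{vol}). By Lemma \ref{conc}, its integral against $\Pi$ differs from $\beta(t)$ by $\lesssim L^{-5}$.

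As $|Q|\leq C\theta^2$, Lemma \ref{shadow} shows that replacing $I_s$ by $\hat I_{V_t}$ in $\beta(t)$ costs $\lesssim L^2(L^2/N)^{1/2}\leq L^{-3}$. By (\ref{vol}), extending the integral to all ages then costs $C\int_{L^2}^\infty\sigma^{-2}d\sigma$. Now (\ref{step2}) follows from (\ref{coeffs}). We also note that (\ref{vol}) gives $|\beta(t)|\lesssim1$, whether or not $t\leq\zeta$.

\smallskip
\underline{Step 3}: we treat the ages $\sigma<L^2$ in $R_1$.

Set
\begin{align*}
\Delta'_s=\int_s^t(t-r)F(r)dr,\qquad Z_1(t)=\int_{t-L^2}^t\int_E\nabla K(y)\Delta'_s\,I\,d\tilde\Pi .
\end{align*}
The process $\Delta'$ is a deviation, and $|\Delta'_s|\lesssim\ell(\sigma)$ w.o.p.\ by Lemma \ref{linear}. Lemma \ref{anticip} gives $|Z_1(t)|\lesssim1$ w.o.p.

On $\{t\leq\zeta\}$, we have $\Delta_s-\Delta'_s=N^{-1}\int_s^t(t-r)R(r)dr$. By (\ref{intR}) and (\ref{Delta}), w.o.p., for all $\sigma\leq L^2$,
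\begin{align*}
|K(y+\Delta_s)-K(y)-\nabla K(y)\Delta'_s|\leq C|\Delta_s|^2+C|\Delta_s-\Delta'_s|\lesssim L^{-3}\ell(\sigma).
\end{align*}
By Lemma \ref{anticip}, this part of $R_1(t)$ differs from $Z_1(t)$ by $\lesssim L^{-3}$.

To compute the conditional mean of $Z_1(t)$, we write
\begin{align*}
Z_1(t)=\int_{t-L^2}^t(t-r)\Big(\int_{t-L^2}^r\int_E\nabla K(y)I\,d\tilde\Pi\Big)F(r)\,dr .
\end{align*}
For fixed $r$, the vector $F(r)$ is the sum of an $\cF_{t-L^2}$-measurable term and of $N^{-1}\int_{t-L^2}^r\int_EK(n+(r-s)u)I\,d\tilde\Pi$. Both Poisson integrals now have predictable integrands. By the isometry formula, the product of the parenthesis with $F(r)$ has the same conditional mean given $\cF_{t-L^2}$ as
\begin{align*}
\int_{t-L^2}^r\int_E\nabla K(y)K(n+(r-s)u)I_s\,d\nu\,ds .
\end{align*}
Integrating against $(t-r)dr$ produces $Q$. Therefore $\E[Z_1(t)-\beta(t)\,|\,\cF_{t'}]=0$.

\smallskip
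\underline{Step 4}: we treat the ages $L^2\leq\sigma<H$ in $R_1$.

Set
\begin{align*}
Z_2(t)=\int_{t-H}^{t-L^2}\int_E\big[K(y+G_s)-K(y)\big]I\,d\tilde\Pi,
\end{align*}
and let $Z_2^-(t)$ be the same integral with $G_{s-}$ in place of $G_s$. The process $G_{s-}=G_{t'}-\int_{(t',s)}(t-r)d\hat M_r$ is a deviation. By Lemmas \ref{frozen}(i) and \ref{anticip}, $|Z_2^-(t)|\lesssim1$ w.o.p.

By Lemma \ref{frozen}(ii), w.o.p.\ on $\{t\leq\zeta\}$, we have $|\Delta_s-G_{s-}|\lesssim L^{-1}(\ell(\sigma)\wedge1)$ throughout this range of ages. By Lemma \ref{anticip}, this part of $R_1(t)$ then differs from $Z_2^-(t)$ by $\lesssim1/L$.

The processes $G_s$ and $G_{s-}$ differ only at the atoms of $\Pi$, and there by at most $\sigma|J(e)|/N\leq CL^{-3}$. Hence, w.o.p.,
\begin{align*}
|Z_2(t)-Z_2^-(t)|&\leq C\int_{t-H}^{t-L^2}\int_E\frac{\sigma(\theta\wedge H)}N\varphi(y+G_{s-})I\,d\Pi\\
&\lesssim L^{-3}+\int_{L^2}^H\frac{d\sigma}{\sigma^2}\lesssim L^{-2},
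\end{align*}
by (\ref{voltheta}) and Lemma \ref{conc}.

We claim that $\E[Z_2(t)\,|\,\cF_{t'}]=0$. For $x\in\R^3$, let $K_s(x)=\E[K(x+G_s)\,|\,\cF_{t'}]$. The vector $G_s$ is a function of $V_{t'}$ and of the atoms of $\Pi$ strictly after $s$. The atoms of $I\Pi$ occur at a sequence of stopping times, and after each of them $\Pi$ is independent of the past. So we may replace $K(y+G_s)$ by $K_s(y)$ in the integral against $\Pi$ without changing the conditional mean. The same holds in the integral against $Nds\,\nu(de)$, by conditioning on $\cF_s$. After this replacement the integrand is predictable, and the claim follows.

\smallskip
\underline{Step 5}: we sum over time.

Let $Z=Z_1-\beta+Z_2$. For every $t\in[H,t_*]$, whether or not $t\leq\zeta$, the vector $Z(t)$ is $\cF_t$-measurable, $\E[Z(t)|\cF_{t-H}]=0$ and $\E[|Z(t)|^2]\lesssim1$. Steps 1 to 4 give
\begin{align*}
\E\big[\one_{\{t\leq\zeta\}}|R(t)-b(V_t)-Z(t)|\big]\lesssim1/L .
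\end{align*}
For each $r\in[0,H)$, the vectors $Z(r+kH)$, $k\geq1$, are martingale differences. We apply Doob's inequality and integrate over $r$:
\begin{align*}
\E\Big[\sup_{H\leq t\leq t_*}\Big|\frac1N\int_H^tZ(r)dr\Big|\Big]\lesssim\frac HN\Big(\frac{t_*}H\Big)^{1/2}\lesssim L^{-4}.
\end{align*}
Since $t_*/N\lesssim1$, the lemma is proved. \hfill$\square$

\subsection{The Gaussian coupling}
It remains to compare $M$ with a Brownian integral. We follow the construction of \cite[Section 5]{GOD}.

\medskip
\textbf{Proof of Theorem \ref{general}(ii).}
Recall that $t_k=kH$ and $h=H/N$, and set
\begin{align*}
\xi_k=\frac1N\int_{t_k}^{t_{k+1}}\int_EJ\,\hat I_{V_{t_k}}\,d\tilde\Pi,\qquad A_k=M_{t_{k+1}}-M_{t_k}-\one_{\{t_k<\zeta\}}\xi_k .
\end{align*}
The $A_k$ are martingale differences. We use Lemma \ref{shadow} before $\zeta$, and (\ref{voltheta}) on the rest of the interval which contains $\zeta$. This gives
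\begin{align}\label{Ak}
\sum_k\E[|A_k|^2]\lesssim h^{1/2}+h\lesssim L^{-4}.
\end{align}

Given $\cF_{t_k}$, the vector $\xi_k$ is a compensated Poisson integral with jumps at most $Ch$. By (\ref{coeffs}), its covariance matrix is $h(2D(V_{t_k})+O(H^{-2}))$. By Proposition \ref{ellipticity}, the ratio of the largest to the smallest eigenvalue of this matrix is $\lesssim1$. Proposition \ref{gauss} therefore yields
\begin{align*}
\mathcal W_2^2\Big(\mathcal L(\xi_k|\cF_{t_k}),\,\mathcal N\big(0,2hD(V_{t_k})\big)\Big)\lesssim h^2+hH^{-2}\lesssim h^2 .
\end{align*}

We attach to each interval an independent uniform variable and an independent Brownian bridge. Let $\mathcal G_k$ be generated by $\cF_{t_k}$ and by these auxiliary variables for the earlier intervals. Realizing the optimal coupling with the uniform variable, we obtain a $\mathcal G_{k+1}$-measurable standard Gaussian vector $\gamma_k$, independent of $\mathcal G_k$, such that
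\begin{align*}
A'_k=\one_{\{t_k<\zeta\}}\big(\xi_k-\sqrt h\,S(V_{t_k})\gamma_k\big)
\end{align*}
satisfies $\E[A'_k|\mathcal G_k]=0$ and $\E[|A'_k|^2]\lesssim h^2$. There are at most $T/h+1$ nonzero terms, so
\begin{align}\label{Akp}
\sum_k\E[|A'_k|^2]\lesssim h=L^{-8}.
\end{align}

Let $B$ have increment $\sqrt h\,\gamma_k$ on $[kh,(k+1)h]$, interpolated by the bridges. For $\tau\in[kh,(k+1)h)$, let $\mathcal H_\tau$ be generated by $\mathcal G_k$ and $(B_r)_{r\leq\tau}$. Then $B$ is an $(\mathcal H_\tau)$-Brownian motion, $\bar V$ is adapted and $\bar\zeta$ is a stopping time.

For $kh\leq\bar\zeta$ and $t=t_k\wedge\zeta$, we have $M_t=M_{t_k}$. By (\ref{decomp}),
\begin{align*}
\bar V_{kh}-U_{kh}=&\ (W_t-M_t)+\sum_{j<k}(A_j+A'_j)+\frac1N\int_0^t\big(R(r)-b(V_r)\big)dr\\
&+\Big(\frac1N\int_0^tb(V_r)dr-\int_0^{kh}b(\bar V_r)dr\Big).
\end{align*}
We take the supremum over $k$ and then the expectation. The first term gives $\lesssim N^{-1/2}$ by Lemma \ref{linear}. The second gives $\lesssim L^{-2}$ by Doob's inequality, (\ref{Ak}) and (\ref{Akp}). The third gives $\lesssim1/L$ by Lemma \ref{drift}. The fourth is $\lesssim\sqrt h$ by (\ref{zeta}), since $b$ is bounded and Lipschitz. Finally, as $b$ and $S$ are bounded, w.o.p.\ $U$ moves by $\lesssim\sqrt h$ on each interval $[kh,(k+1)h]$. This completes the proof. \hfill$\square$

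\appendix

\section{Appendix}

\subsection{Gaussian approximation of a compensated Poisson integral}
We write $\mathcal W_2$ for the Wasserstein distance with quadratic cost. The following result is \cite[Proposition A.2]{GOD}, where it is credited to Fournier and deduced from Zaitsev's theorem \cite{ZAI}.

\begin{prop}\label{gauss}
Let $\tilde\Pi$ be a compensated Poisson measure on $[0,\infty)\times E$ with $\sigma$-finite intensity $ds\,\mu(de)$. Let $f:E\to\R^3$ be such that $\Gamma=\int ff^*d\mu$ is finite and invertible and $\kappa=\sup|\Gamma^{-1/2}f|$ is finite. Then, with an absolute constant $C$,
\begin{align*}
\mathcal W_2^2\Big(\mathcal L\Big(\int_0^t\int_Ef\,d\tilde\Pi\Big),\,\mathcal N(0,t\Gamma)\Big)\leq C\kappa^2|\Gamma|\Big(1\vee\log\frac t{\kappa^2}\Big)^2 .
\end{align*}
\end{prop}

\subsection{Ellipticity}
For radial $\Phi$, the next bound holds with exponent $3$ by \cite[Proposition A.3]{GOD}. In general we only need some polynomial bound.

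\begin{prop}\label{ellipticity}
Under (\ref{A1}-\ref{A2}), $D(v)\geq C^{-1}(1+|v|)^{-C}I_3$ for all $v\in\R^3$.
\end{prop}

\textbf{Proof.}
For $n\in\mathbb S^2$, let $g_n$ be the density of $n\cdot w$ under $g$, and let $\Psi(n)=\int_0^\infty r^3|\hat\Phi(rn)|^2dr$. By Plancherel's formula, for a unit vector $\xi$,
\begin{align*}
\xi\cdot D(v)\xi=\frac1{8\pi^2}\int_{\mathbb S^2}(n\cdot\xi)^2\,\Psi(n)\,g_n(n\cdot v)\,dn .
\end{align*}
The density $g$ is bounded below on some ball $B(w_0,2r_0)$. Thus $g_n(n\cdot v)\geq1/C$ on the band $\{|n\cdot(v-w_0)|\leq r_0\}$, whose area is at least $C^{-1}(1+|v|)^{-1}$.

The function $\hat\Phi$ is entire and not identically zero. Let $P$ be its first nonzero homogeneous Taylor polynomial, of degree $j$. Then $|\hat\Phi(rn)|\geq r^j|P(n)|/2$ for $r\leq|P(n)|/C$, so that $\Psi(n)\geq|P(n)|^{2j+6}/C$.

By the usual sublevel bound for a nonzero polynomial, the set where $|P(n)|\leq\eta$ or $|n\cdot\xi|\leq\eta$ has area at most $C\eta^{1/C}$, uniformly in $\xi$. For $\eta=C^{-1}(1+|v|)^{-C}$ with $C$ large, it covers at most half of the band. Integrating over the other half gives the result. \hfill$\square$

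\subsection{A uniform concentration inequality}
Here $\Pi$ is the Poisson measure of Proposition \ref{repr}.

\begin{lemme}\label{conc}
For $\xi\in\R^6$ with $|\xi|\leq2N^3$, let $f_\xi(s,e)$ be predictable and $N^C$-Lipschitz in $\xi$. Assume that all the $f_\xi$ vanish outside one predictable set whose measure for $Nds\,\nu(de)$ is at most $N^C$. Let $\eta\geq N^{-C}$ be deterministic. W.o.p., for all $\xi$ simultaneously,
\begin{align*}
\sup|f_\xi|\leq\eta\ \text{ and }\ N\iint|f_\xi|^2d\nu\,ds\leq\eta^2\quad\Longrightarrow\quad\sup_t\Big|\int_{-\infty}^t\int_Ef_\xi\,d\tilde\Pi\Big|\leq\eta\log^2N .
\end{align*}
In particular, if $0\leq f_\xi\leq\eta$ and $N\iint f_\xi\,d\nu\,ds\leq\eta$, then $\iint f_\xi\,d\Pi\leq2\eta\log^2N$.
\end{lemme}

\textbf{Proof.}
Fix $\xi$. Replace $f_\xi$ by zero where $|f_\xi|>2\eta$, and stop the integral when $N\iint|f_\xi|^2$ reaches $4\eta^2$. We obtain a martingale with jumps at most $2\eta$ and bracket at most $4\eta^2$. By the Bernstein--Freedman inequality \cite{FRE,VDG}, each coordinate exceeds $x\eta$ in absolute value at some time with probability at most $2\exp(-x^2/(8+4x))$. We take for $x$ a small multiple of $\log^2N$. The resulting bound holds w.o.p.\ at all points of a net of mesh $N^{-k}$, for any fixed $k$.

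W.o.p.\ the common support contains at most $2N^C$ atoms of $\Pi$. Let $k$ be large, let $\xi$ satisfy the two conditions of the statement, and let $\xi'$ be a nearest point of the net. Then $f_{\xi'}$ is affected neither by the truncation nor by the stopping, and the integrals of $f_\xi$ and $f_{\xi'}$ differ by at most $\eta$. This proves the first claim. The second follows from $f_\xi^2\leq\eta f_\xi$. \hfill$\square$

\end{document}
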